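# Coalescent sampling probabilities in time polylogarithmic in the sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Likelihood inference in population genetics rests on the sampling probabilities of the coalescent, which are not known explicitly for general parent dependent mutation. We prove that, for any fixed finite-alleles mutation scheme, the probability of every sample of size $N$ can be computed deterministically, with relative error $\varepsilon$, in time polynomial in $\log N$ and $\log(1/\varepsilon)$. The same holds with selection, recombination, migration and piecewise constant demography. The algorithm is based on an approximate sampling formula with polylogarithmically many terms, valid simultaneously for all samples of size at most $N$, including those with rare or absent types. The formula comes from a bound, in a complex sector, for Pólya urns that are interrupted a few times. As a consequence, the jump chain of the Kingman coalescent conditioned on a sample can be simulated exactly, back to the most recent common ancestor, in almost linear expected time.

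## 1. Introduction

The ancestry of a sample of genes from a large population is described by the Kingman coalescent [16] and by its extensions to selection [17], recombination [10] and population structure [19]. Each of these models assigns a sampling probability $p(n)$ to a vector $n$ of type counts, and this probability is the likelihood used for inference. Under neutrality and parent independent mutation, $p$ is Dirichlet-multinomial [26]. No such expression is known for a general mutation matrix with three or more types.

In this paper we ask how much work is needed to evaluate $p(n)$ when the sample size $|n|$ is large. The classical recursions have a number of unknowns that grows as a power of $|n|$. For two biallelic loci, for instance, the exact method of [15] uses matrices of order $|n|^6$. Importance samplers [11, 24] take at least $|n|-1$ steps per genealogy and converge at the Monte Carlo rate. Grid and spectral solvers [12, 23] avoid the genealogy, but we know of no bound on the resolution they need to reach a given relative error for all large samples. For the one-locus discrete Wright–Fisher model, approximate low rank gives a provably accurate method that is linear in the population size [22]. Expansions are available for small mutation rates [1] and large recombination rates [14].

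This scaling problem led Favero and Hult to study the large-sample limit. They expressed the leading order of $p(n)$ through the stationary density of the Wright–Fisher diffusion [6]. They also found the limit of the conditional jump chain and its mutation counts while a positive fraction of the lineages remains [7]. Favero and Koskela [8] extended that limit to truncated importance weights. These results do not yield the likelihood, because the density is unknown, the last part of the genealogy is left out, and samples with rare types are excluded.

We show that the dependence of the cost on the sample size can be removed almost entirely. Theorem 2.2 computes $p(n)$ in time polynomial in the number of digits of the counts and in the number of digits requested. Theorem 2.3 gives the short sampling formula behind the algorithm. Both hold for all samples and for a class of models containing the standard finite-type diffusions, with no assumption of reversibility or of small rates. To our knowledge they are new already for the neutral coalescent with three types. The exponents grow linearly with the number of types and the constants are large, so we make no claim about practical running times.

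Section 2 states the results. Section 3 develops the urn bound, which is the main new ingredient. Section 4 sets up the least-squares problem that determines the coefficients of the formula, and Section 5 completes the proofs.

## 2. Outline and main results

Consider $r$ demes with disjoint, nonempty, finite sets of types $I_1,\dots,I_r$, and let $I$ be their union. For $v\in\mathbb C^I$ write $\langle v\rangle_a=\sum_{i\in I_a}v_i$ and $\langle v\rangle=(\langle v\rangle_a)_{a=1}^r$. Let $\mathbb N=\{0,1,\dots\}$, and let $|n|$ be the sum of the entries of an integer vector $n$. Type frequencies lie in
$$\Delta=\{x\in\mathbb R_+^I:\langle x\rangle=\mathbf 1\}.$$
For a sample $n\in\mathbb N^I$ and a finite signed measure $\nu$ on $\Delta$, set
$$\beta_n(x)=\prod_a\langle n\rangle_a!\,\prod_i\frac{x_i^{n_i}}{n_i!},\qquad p_\nu(n)=\int\beta_n\,d\nu .$$
If $\nu$ is a probability measure, then $p_\nu$ is a probability distribution on each *level* $\Lambda_k=\{n:\langle n\rangle=k\}$, $k\in\mathbb N^r$.

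The frequencies evolve by a Wright–Fisher diffusion with semigroup $\mathsf P_s$ and generator
$$\mathcal L=\sum_a\frac{\gamma_a}2\sum_{i,j\in I_a}x_i(\delta_{ij}-x_j)\partial_i\partial_j+\sum_i b_i(x)\partial_i,\qquad b_i=b_i^++x_ib_i^0 .\tag{2.1}$$
Here $\gamma_a>0$, the functions $b_i^+$ and $b_i^0$ are polynomials, $b_i^+$ has nonnegative coefficients, and $\sum_{i\in I_a}b_i=0$ on $\Delta$. This covers any combination of

- mutation, with drift $\frac\theta2\big(\sum_jx_jP_{ji}-x_i\big)$ for an arbitrary stochastic matrix $P$;
- selection with polynomial fitnesses, including dominance and epistasis;
- recombination among finitely many loci, the types being haplotypes;
- migration between demes.

The diffusion exists by the positive maximum principle [5, Ch. 4]. Its uniqueness and the Feller property are standard, and also follow from Lemma 3.2 below.

**Definition 2.1.** A *model* is a law built as follows. Start from a point mass, or from the stationary law of a diffusion (2.1) that has only one stationary law. Apply finitely many steps, each of one of two kinds:

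- an *epoch*, in which a diffusion (2.1) runs for a positive time;
- a polynomial map from one product of simplices into another, such as a population split or an admixture pulse.

The last step must be an epoch. In a *family* of models, the kinds of the steps, the type sets and the degrees of the polynomials are fixed, while the vector $\omega$ of numerical parameters ranges over a compact set $\Omega$ of admissible values. We write $p_\omega$ for the sampling probabilities and $d$ for the largest value of $|I|$ at any stage.

A population at equilibrium is a model, since an epoch preserves its own stationary law. In particular, the setting of [7], with one deme and an irreducible mutation matrix, is included [21]. A single model is also a family.

Throughout, $c$ and $C$ are positive constants that depend only on the family and may change from line to line. In an exponent, $O(d)$ means at most an absolute constant times $d$.

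**Theorem 2.2.** *Fix a family. There is a deterministic algorithm which, given a rational $\omega\in\Omega$ of bit length $B$, a sample $n\ne0$ and $\delta\in(0,1/4)$, returns $p_\omega(n)$ with additive error at most $\delta$ in at most*
$$C\big(B+\log(|n|/\delta)\big)^{O(d)}$$
*bit operations. Furthermore, for each $\omega\in\Omega$ there is $c_\omega>0$ such that every $n\neq 0$ satisfies*
$$p_\omega(n)=0\qquad\text{or}\qquad p_\omega(n)\ge c_\omega|n|^{-C}.\tag{2.2}$$
*Hence, for a fixed model with rational parameters, every sampling probability can be computed with relative error $\varepsilon\in(0,1/4)$ in at most $C_\omega\big(\log(|n|/\varepsilon)\big)^{O(d)}$ bit operations.*

The algorithm finds a formula of the following form. The basis functions are the same for all models, and only the coefficients vary.

**Theorem 2.3.** *Fix a family. Let $\omega\in\Omega$, $N=2^L\ge4$ and $\delta\in(0,1)$. There are polynomials $Q_l$, $l\in\{1,\dots,L\}^I$, of degree at most $C\log^2(N/\delta)$ in each variable, such that*
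$$\Big|p_\omega(n)-\sum_lQ_l(n)\prod_{i\in I}(1-2^{-l_i})^{n_i}\Big|\le\delta\qquad\text{for all }|n|\le N .$$

Thus the whole likelihood table is described by $C\log^{3d}(N/\delta)$ coefficients. Theorem 2.2 also gives access to the backward transition probabilities, whose implicit form is the central difficulty in [7].

**Corollary 2.4.** *Consider the neutral Kingman coalescent with $d$ types, a rational mutation rate $\theta>0$ and a rational irreducible mutation matrix. For every sample with $|n|\ge2$, the block-counting jump chain conditioned on $n$ can be simulated exactly, back to the most recent common ancestor, in expected time $C|n|(\log|n|)^{O(d)}$.*

The idea of the proof is that a genealogy with $N$ leaves contains about $N$ coalescences but only about $\log N$ other events. Given the order of these events, the types are generated by a Pólya urn that is interrupted a few times. Two obstacles remain.

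The first is regularity. The law of the frequencies is unknown, may charge the faces of $\Delta$, and is typically singular near them. We measure the urn by the size of its mixing density in a complex sector. A Pólya step does not increase this norm, and an interruption multiplies it by at most a power of $N$. The resulting bound, roughly $\exp(C\log^2N)$, is crude. It suffices because approximation in a fixed sector converges geometrically, so only its logarithm matters.

The second obstacle is that this representation is an average over genealogies, from which the coefficients cannot be read off. We find them by minimising the residual in the recursion satisfied by $p$. In the chosen basis, the sum of squared residuals over *all* samples has a closed form.

We repeatedly use Markov's inequality for convex bodies [25]. If $\mathcal K\subset\mathbb R^j$ is compact and convex with nonempty interior, and $f$ is a complex-valued polynomial of degree at most $D$, then
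$$\sup_{\mathcal K}|\nabla f|\le C_{\mathcal K}D^2\sup_{\mathcal K}|f|.\tag{2.3}$$
In particular, $|f|\ge\frac12\sup_{\mathcal K}|f|$ on some ball in $\mathcal K$ whose radius and distance to the boundary are at least $c_{\mathcal K}D^{-2}$. To see this, shrink a fixed interior ball towards a maximiser of $|f|$.

## 3. From genealogies to sampling formulae: an urn approach in a complex sector

### 3.1 The ancestral urn

The representation in this subsection is a version, for several demes, of the Bernstein duality of [2, 13].

Fix one of the diffusions in the family. There are positive integers $q$ and $\kappa$, independent of $\omega$, such that on $\Delta$
$$x_i+b_i/\kappa=F_i:=\sum_{h\in\Lambda_{q\mathbf 1}}\phi_i(h)\beta_h,\qquad\phi_i(h)\ge0 .$$
Indeed, write the left side as $b_i^+/\kappa+x_i(1+b_i^0/\kappa)$ and homogenise using $\langle x\rangle_a=1$. The homogenisation of $1$ contains every monomial of the relevant degrees with a positive coefficient, so it dominates that of $b_i^0/\kappa$ for large $\kappa$. The $\beta_h$ of one level are linearly independent on $\Delta$ and sum to one. Hence $\sum_{i\in I_a}\phi_i(h)=1$.

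On $\Delta$ we have $\mathcal L=\mathcal L_0+\mathcal L_1$, where $\mathcal L_0$ is the second-order part of (2.1) minus $\kappa\sum_ix_i\partial_i$, and $\mathcal L_1=\kappa\sum_iF_i\partial_i$. Differentiation gives $(\mathcal L_0+\mathcal L_1)\beta_n=\sum_{n'}A(n,n')\beta_{n'}$ as polynomials on $\mathbb R^I$, where, for $k=\langle n\rangle$,
$$(Ap)(n)=\sum_a\Big[\gamma_a\binom{k_a}2(\mathsf U_ap-p)(n)+\kappa k_a(\mathsf R_ap-p)(n)\Big],\tag{3.1}$$
$$(\mathsf U_ap)(n)=\sum_{i\in I_a:\,n_i\ge2}\frac{n_i-1}{k_a-1}\,p(n-e_i),$$
$$(\mathsf R_ap)(n)=\sum_{i\in I_a:\,n_i\ge1}\sum_h\phi_i(h)\,(\mathsf H_hp)(n-e_i+h),\qquad(\mathsf H_hp)(n')=\frac{\prod_j\binom{n'_j}{h_j}}{\prod_{a'}\binom{\langle n'\rangle_{a'}}q}\,p(n').$$
The terms $\kappa k_a\mathsf R_a$ come from $\mathcal L_1$, through the identities $\partial_i\beta_n=k_a\beta_{n-e_i}$ and $\beta_h\beta_{n'-h}=(\mathsf H_h1)(n')\beta_{n'}$. The other terms come from $\mathcal L_0$. Note that $|A(n,n')|\le C(1+|n|)^2$, and that $A(n,n')=0$ unless $n'-n$ lies in a fixed finite set.

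The operators $\mathsf U_a$ and $\mathsf R_a$ are Markov kernels acting on the distribution of $r$ urns. The *Pólya step* $\mathsf U_a$ duplicates a uniformly chosen ball of urn $a$. The *replacement* $\mathsf R_a$ removes $q$ uniformly chosen balls from each urn and, if their types are $h$, adds to urn $a$ a ball of type $i$ with probability $\phi_i(h)$. Both are contractions for the norms $\|p\|_k=\sum_{n\in\Lambda_k}|p(n)|$.

Let $K(s)\in\mathbb N^r$ count lineages backwards in time. From $k$ it jumps

- to $k-e_a$ at rate $\gamma_a\binom{k_a}2$, with associated operator $\mathsf U_a$;
- to $k-e_a+q\mathbf 1$ at rate $\kappa k_a$, with associated operator $\mathsf R_a$.

Let $J(s)$ be the number of jumps of the second kind up to time $s$, so that $|K(s)|\le|K(0)|+rqJ(s)$. Let $W_s$ be the product of the operators associated with the jumps up to time $s$, the first jump standing on the left. It maps functions on $\Lambda_{K(s)}$ to functions on $\Lambda_{K(0)}$. Define
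$$(T_sp)(n)=\mathbb E_{\langle n\rangle}\big[(W_sp)(n)\big].$$

**Lemma 3.1.** *For each $\lambda>0$ there is $C$ such that, for all $k$ and all $s>0$,*
$$\mathbb E_ke^{\lambda J(s)}\le e^{Cs}(1+|k|)^C,\qquad\mathbb E_ke^{|K(s)|}\le C\exp\big(\min\{|k|,C/s\}\big).$$

The proof is in Appendix A.1.

**Lemma 3.2.** *Let $u(s,n)$ be continuous and piecewise $C^1$ in $s\in[0,t]$, with $e^{-|n|}(|u|+|\partial_su|)$ bounded. Then*
$$u(t)=T_tu(0)+\int_0^tT_{t-s}(\partial_su-Au)(s)\,ds .$$
*In particular, $p_{\nu\mathsf P_t}=T_tp_\nu$ for every finite signed measure $\nu$.*

*Proof.* The pair $(K,W)$ is a Markov jump process. By (3.1),
$$W_su(t-s)+\int_0^sW_v(\partial_su-Au)(t-v)\,dv$$
is a local martingale in $s$. It is dominated by a multiple of $e^{2rqJ(t)}$, which is integrable by Lemma 3.1. Equating its expectations at $0$ and $t$ gives the formula. The last claim follows because $p_{\nu\mathsf P_s}$ solves $\partial_sp=Ap$. ∎

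### 3.2 The sector norm

In this subsection all levels satisfy $k\ge\mathbf 1$, a property preserved by $K$. For $n\in\Lambda_k$, let $\mathrm{Dir}(n)$ be the product over demes of the Dirichlet laws with parameters $(n_i)_{i\in I_a}$. A zero parameter means a zero coordinate. For $w:\Lambda_k\to\mathbb R$, set $\mathrm{Dir}(w)=\sum_nw(n)\mathrm{Dir}(n)$.

Let $S\subset I$ meet every deme. On the face of $\Delta$ where exactly the coordinates in $S$ are positive, $\mathrm{Dir}(w)$ has density
$$f_S(y)=\prod_a(k_a-1)!\sum_{n\in\Lambda_k,\ \operatorname{supp}n=S}w(n)\prod_{i\in S}\frac{y_i^{n_i-1}}{(n_i-1)!}.$$
This polynomial is homogeneous of degree $k_a-|S\cap I_a|$ in the variables of deme $a$. Set $f_S=0$ if $S$ misses a deme. Define
$$\mathcal K_S=\big\{y\in\mathbb C^S:\ |\operatorname{Im}y_i|\le\operatorname{Re}y_i\ \text{ for all }i,\quad|\langle y\rangle_a|\le1\ \text{ for all }a\big\},\qquad\|w\|_*=\max_S\sup_{\mathcal K_S}|f_S| .$$

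Any two numbers in the sector $|\operatorname{Im}y|\le\operatorname{Re}y$ have nonnegative scalar product as vectors in $\mathbb R^2$. It follows that $|y_i|\le|\langle y\rangle_a|$ for $i\in I_a$, so $\mathcal K_S$ is a convex body. It also follows that $\mathcal K_S$ is stable under multiplying one coordinate by a number in $[0,1]$.

**Proposition 3.3.** *Let $w$ be a function on $\Lambda_k$.*

1. *$\|\mathsf U_aw\|_*\le\|w\|_*$.*
2. *$\|\mathsf R_aw\|_*\le(2|k|)^C\|w\|_*$, provided the resulting level is at least $\mathbf 1$.*
3. *$\|w\|_*\le|k|!\,\|w\|_k$.*
4. *If $h\in\mathbb N^I$ has positive entries, the restriction of $p_{\mathrm{Dir}(h)}$ to $\Lambda_k$ has sector norm at most $(|k|+|h|)^{C|h|}$.*

*Proof.* Comparing coefficients shows that $\mathsf U_a$ replaces $f_S$ by $\langle y\rangle_af_S$. This proves (1). Part (3) follows from $|y_i|\le1$.

For the other parts, consider three operations associated with $i\in I_a$. The table gives the new value of $f_S$ in terms of the old polynomials and the old level $k$.

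| new value at $n$ | if $i\in S$ | if $i\notin S$ |
|---|---|---|
| $n_iw(n)$ | $\partial_i(y_if_S)$ | $0$ |
| $w(n-e_i)\mathbb 1_{\{n_i\ge1\}}$ | $k_a\big(\int_0^{y_i}f_S\,dy_i+f_{S\setminus\{i\}}\big)$ | $0$ |
| $w(n+e_i)$, when $k_a\ge2$ | $\partial_if_S/(k_a-1)$ | $f_{S\cup\{i\}}/(k_a-1)$ evaluated at $y_i=0$ |

The segment of integration stays in $\mathcal K_S$ and has length at most one. Derivatives are controlled by (2.3). Hence each operation multiplies the sector norm by at most $C|k|^2$.

The operator $\mathsf H_h$ is a polynomial of bounded degree, with bounded coefficients, in operations of the first kind. The function $\mathsf H_hw$ vanishes outside $\{n'\ge h\}$. So each term of $\mathsf R_aw$ is obtained from $\mathsf H_hw$ by one operation of the second kind followed by $rq$ of the third. This proves (2).

Finally, a Pólya urn started from $h$ and run for $k_a$ steps in urn $a$ has composition $h+n$ with probability $p_{\mathrm{Dir}(h)}(n)$. Apply (3) to the point mass at $h$, then (1), and then $|h|$ operations of the third kind. This proves (4). ∎

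### 3.3 Approximation by geometric sequences

Fix $N=2^L\ge4$ and let $\rho=1-2/N$, so that $\rho\ge1/2$ and $\rho^N\ge1/16$. Set
$$\|p\|_\rho^2=\sum_{n\in\mathbb N^I}\rho^{2|n|}|p(n)|^2 .$$
Let $V_m$ be the span of the $(mL)^{|I|}$ functions
$$n\mapsto\prod_in_i^{j_i}(1-2^{-l_i})^{n_i},\qquad0\le j_i<m,\quad1\le l_i\le L,\tag{3.2}$$
and let $\Pi$ be the orthogonal projection onto $V_m$ for $\|\cdot\|_\rho$. In terms of generating functions, this is rational approximation with geometrically clustered poles, an idea that goes back to Newman [18]; see also [9].

**Lemma 3.4.** *For every $k\ge\mathbf 1$ and every $w$ on $\Lambda_k$,*
$$\|(1-\Pi)p_{\mathrm{Dir}(w)}\|_\rho\le N^Ce^{-cm}\|w\|_* .$$

*Proof.* Write $p=p_{\mathrm{Dir}(w)}$ and $G(\lambda)=\sum_np(n)\prod_i(1-\lambda_i)^{n_i}$ for $|1-\lambda_i|<1$.

*Step 1: continuation of $G$.* For $x\in\Delta$,
$$\sum_n\beta_n(x)\prod_i(1-\lambda_i)^{n_i}=\prod_a\Big(\sum_{i\in I_a}\lambda_ix_i\Big)^{-1}=\prod_a\int_0^\infty e^{-\tau_a\sum_{i\in I_a}\lambda_ix_i}\,d\tau_a .$$
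Integrate against $\mathrm{Dir}(w)$ and substitute $y_i=\tau_ax_i$ on each face. This gives
$$G(\lambda)=\sum_S\int_{\mathbb R_+^S}e^{-\sum_{i\in S}\lambda_iy_i}g_S(y)\,dy,\qquad g_S(y)=f_S(y)\prod_a\langle y\rangle_a^{1-k_a}.$$
The function $g_S$ is holomorphic where all $\operatorname{Re}y_i>0$. If all $|\arg y_i|\le\pi/4$, homogeneity gives
$$|g_S(y)|\le\|w\|_*\prod_a|\langle y\rangle_a|^{1-|S\cap I_a|}\le\|w\|_*\prod_a\prod_{i\in S\cap I_a}|y_i|^{-1+1/|S\cap I_a|}.$$
These singularities are integrable, so each ray of integration may be rotated by up to $\pi/4$ in either direction. Therefore $G$ extends holomorphically to the region where all $|\arg\lambda_i|<3\pi/4$, and
$$|G(\lambda)|\le C\|w\|_*\prod_i\max\{1,|\lambda_i|^{-1}\}\qquad\text{if all }|\arg\lambda_i|\le2\pi/3 .$$

*Step 2: a mixture of geometric sequences.* Let $z_0=1+1/N$ and
$$\mathcal O=\{z:|z|<2,\ |\arg(z_0-z)|<2\pi/3\}.$$
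For $z\in\overline{\mathcal O}$, the number $1-\rho z=(1-\rho z_0)+\rho(z_0-z)$ has argument at most $2\pi/3$ in absolute value. Its modulus is at least $1/(2N)$, because $1-\rho z_0\ge1/N$. By Cauchy's formula,
$$\rho^{|n|}p(n)=(2\pi\mathrm i)^{-|I|}\oint_{(\partial\mathcal O)^I}G(\mathbf 1-\rho z)\prod_iz_i^{-n_i-1}dz_i .$$
Thus $\rho^{|n|}p(n)$ is an integral of the sequences $\prod_i\sigma_i^{n_i}$ against a complex measure of total variation at most $N^C\|w\|_*$. Each $\sigma=1/z$ with $z\in\partial\mathcal O$ satisfies
$$1-|\sigma|\ge|1-\sigma|/3,\qquad1-|\sigma|\ge1/(2N).\tag{3.3}$$

*Step 3: one geometric sequence.* Let $\zeta_l=\rho(1-2^{-l})$, and let $E\subset\ell^2(\mathbb N)$ be the span of the sequences $(n^j\zeta_l^n)_n$ with $j<m$ and $1\le l\le L$. Identify $\ell^2(\mathbb N)$ with the Hardy space $H^2$ of the disc. Then $E^\perp$ consists of the functions that vanish to order $m$ at every $\zeta_l$. That is,
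$$E^\perp=\Theta H^2,\qquad\Theta(z)=\prod_{l=1}^L\Big(\frac{z-\zeta_l}{1-\zeta_lz}\Big)^m .$$
Hence the distance of $(\sigma^n)_n$ from $E$ is $|\Theta(\sigma)|(1-|\sigma|^2)^{-1/2}$.

Under (3.3), choose $l$ such that $2^{-l}$ is within a factor $4$ of $|1-\sigma|$. Since $2^{-l}\le1-\zeta_l\le3\cdot2^{-l}$,
$$1-\Big|\frac{\sigma-\zeta_l}{1-\zeta_l\sigma}\Big|^2=\frac{(1-|\sigma|^2)(1-\zeta_l^2)}{|1-\zeta_l\sigma|^2}\ge c .$$
So $|\Theta(\sigma)|\le e^{-cm}$. Projecting one factor at a time shows that $\prod_i\sigma_i^{n_i}$ is within $N^Ce^{-cm}$ of $E^{\otimes I}$. Multiplication by $\rho^{|n|}$ maps $V_m$ isometrically onto $E^{\otimes I}$, so integrating over the mixture proves the lemma. ∎

We now combine these estimates. Write $\|\nu\|$ for the total variation norm.

**Proposition 3.5.** *Let $\nu$ be a finite signed measure, let $s\ge0$, and let $N',M\ge2$ be integers. Start $K$ from $N'\mathbf 1$. Let $\mathcal E$ be an event on which $J(s)\le M$ and the restriction of $p_\nu$ to $\Lambda_{K(s)}$ has sector norm at most $\Xi$. Then*
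$$\|(1-\Pi)p_{\nu\mathsf P_s}\|_\rho\le N^C\Big[\|\nu\|\Big(\frac1{N'}+\mathbb P(\mathcal E^c)\Big)+e^{-cm}(N'+M)^{CM}\,\Xi\Big].$$

*Proof.* Fill each urn with $N'$ balls whose types are drawn independently from $x\in\Delta$. Then make $\langle n\rangle_a$ Pólya draws from urn $a$. Except with probability at most $|n|^2/N'$, the drawn balls are distinct original balls. Given this, their types are independent draws from $x$. Therefore
$$\Big|\sum_{\xi\in\Lambda_{N'\mathbf 1}}\beta_\xi(x)\,p_{\mathrm{Dir}(\xi)}(n)-\beta_n(x)\Big|\le|n|^2/N' .$$
Integrate against $\nu\mathsf P_s$. By Lemma 3.2, the function $w=\mathbb E[W_sp_\nu;\mathcal E]$ is within $\|\nu\|\mathbb P(\mathcal E^c)$ of $p_{\nu\mathsf P_s}$ in the norm $\|\cdot\|_{N'\mathbf 1}$. So, for all $n$,
$$|p_{\nu\mathsf P_s}(n)-p_{\mathrm{Dir}(w)}(n)|\le\|\nu\|\big(|n|^2/N'+\mathbb P(\mathcal E^c)\big).$$
This gives the first term of the bound. On $\mathcal E$, every level visited has size at most $rN'+rqM$. Proposition 3.3(1) and (2) therefore give $\|w\|_*\le(N'+M)^{CM}\Xi$, and Lemma 3.4 gives the second term. ∎

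## 4. Handling the coefficients: a least-squares framework

From now on, $\mathsf P_s$ and $A$ refer to the last epoch, $t$ is its duration, and $\nu$ is the law at its start. In algorithmic statements, $\omega$ is rational of bit length $B$, and $\ell\ge L$ is an integer.

Only a few lineages survive the last epoch. The earlier history therefore enters only through small samples, for which a polynomial cost is acceptable. The next statement is proved in Appendix A.2.

**Proposition 4.1.** *For $D\ge2$, all $p_\nu(n)$ with $|n|\le D$ can be computed to within $2^{-D}$ in $C(B+D)^{O(d)}$ bit operations.*

We use it to replace $\nu$ by a signed measure with a polynomial density.

**Lemma 4.2.** *In $C(B+\ell)^{O(d)}$ bit operations one can compute an integer $D$ with $\max\{q,2\}\le D\le C\ell$ and rationals $g_h$, $h\in\Lambda_{D\mathbf 1}$, such that $\tilde\nu=\sum_hg_h\mathrm{Dir}(h+\mathbf 1)$ satisfies*
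$$\sum_h|g_h|\le D^{CD},\qquad\sup_n|p_{\tilde\nu\mathsf P_t}(n)-p_{\nu\mathsf P_t}(n)|\le2^{-\ell}.$$

*Proof.* Let $\mathcal P_D$ be the span on $\Delta$ of the $\beta_h$ with $h\in\Lambda_{D\mathbf 1}$. It contains $\beta_n$ whenever $|n|\le D$. Let $dx$ be the uniform probability measure on $\Delta$. By the consequence of (2.3), applied in the affine hull of $\Delta$, we have $\|f\|_\infty\le D^C\|f\|_{L^2(dx)}$ on $\mathcal P_D$.

The coefficients of $f\in\mathcal P_D$ in the basis $(\beta_h)$ have absolute sum at most $D^{CD}\|f\|_\infty$. Indeed, eliminate one coordinate in each deme and iterate (2.3) to bound the Taylor coefficients at the origin. Each monomial is a combination of the $\beta_h$ with coefficients in $[0,1]$.

Proposition 4.1, with parameter $C(D^2+\ell)$, therefore yields a rational linear functional $\hat\nu$ on $\mathcal P_D$ such that $|\hat\nu(f)-\nu(f)|\le2^{-\ell-1}\|f\|_\infty$. Solve the rational linear system for the $g\in\mathcal P_D$ with $\int fg\,dx=\hat\nu(f)$ for all $f\in\mathcal P_D$. Taking $f=g$ gives $\|g\|_{L^2}^2\le2\|g\|_\infty$, and hence $\|g\|_\infty\le D^C$.

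Set $\tilde\nu=g\,dx$. Since $\beta_h\,dx=\mathrm{Dir}(h+\mathbf 1)/|\Lambda_{D\mathbf 1}|$, this measure has the required form and coefficient bound. Moreover, $\|p_{\tilde\nu}-p_\nu\|_k$ is at most $2^{-\ell-1}$ if $|k|\le D$, and at most $D^C$ for every $k$. By Lemmas 3.1 and 3.2, the error at time $t$ is at most $2^{-\ell-1}+CD^Ce^{-D}$. Take $D$ to be a large multiple of $\ell$. ∎

Write $\tilde p_s=p_{\tilde\nu\mathsf P_s}$. We also need to approximate this function in time. Analyticity in time is known for such semigroups [4]; we prove directly the quantitative form that we use.

**Lemma 4.3.** *Let $0<\tau\le t/2$, and let $M,m\ge1$ be integers. For each $n$ there is a polynomial of degree less than $m$ that differs from $s\mapsto\tilde p_s(n)$ on $[\tau,2\tau]$ by at most*
$$\|\tilde\nu\|\big[(2+|n|)^Ce^{-M}+(2+|n|+M)^{CM}2^{-m}\big].$$

*Proof.* In this proof, supremum norms are taken on $\bar\Delta=\{x\in\mathbb R_+^I:\langle x\rangle\le\mathbf 1\}$. We first show that, for $D'\ge2$ and polynomials $f$ of degree at most $D'$,
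$$\|e^{z\mathcal L_0}f\|_\infty\le(D')^C\|f\|_\infty,\qquad\operatorname{Re}z\ge0 .\tag{4.1}$$
The operator $\mathcal L_0$ does not raise degrees. It also preserves the span of the monomials that involve exactly the variables in a given set $S$. By inclusion–exclusion, the component of $f$ in this span has norm at most $2^d\|f\|_\infty$. We may thus assume that $f$ depends only on $(x_i)_{i\in S}$ and is divisible by $x_S=\prod_{i\in S}x_i$.

On such polynomials, $\mathcal L_0$ is symmetric and nonpositive in $L^2(\mu)$, where
$$\mu(dx)=x_S^{-1}\prod_a\big(1-\langle x\rangle_a\big)^{2\kappa/\gamma_a-1}dx\qquad\text{on }\bar\Delta\cap\mathbb R^S.$$
This is the usual integration by parts for a Dirichlet weight. The boundary terms vanish at $x_i=0$ by divisibility, and at $\langle x\rangle_a=1$ because $\kappa>0$. So $e^{z\mathcal L_0}$ is a contraction in $L^2(\mu)$.

Now $\|f/x_S\|_\infty\le\|(\prod_{i\in S}\partial_i)f\|_\infty$, so (2.3) gives $\|f\|_{L^2(\mu)}\le(D')^C\|f\|_\infty$. The consequence of (2.3) gives $\|f\|_\infty\le(D')^C\|f\|_{L^2(\mu)}$. Applying these bounds to $f$ and to $e^{z\mathcal L_0}f$ proves (4.1).

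Conditioning on the times of the replacements gives
$$\mathbb E\big[(W_sp_{\tilde\nu})(n);J(s)\le M\big]=\sum_{j=0}^Ms^j\int_{v_i\ge0,\ v_0+\dots+v_j=1}\tilde\nu\big(e^{sv_j\mathcal L_0}\mathcal L_1\cdots\mathcal L_1e^{sv_0\mathcal L_0}\beta_n\big)\,dv .$$
By Lemma 3.1, the left side is within $\|\tilde\nu\|(2+|n|)^Ce^{-M}$ of $\tilde p_s(n)$ on $[0,t]$.

The right side is entire in $s$. All polynomials in it have degree at most $|n|+rqM$, and $\|\beta_n\|_\infty\le1$. By (4.1) and (2.3), it is bounded by $\|\tilde\nu\|(2+|n|+M)^{CM}$ when $\operatorname{Re}s\ge0$ and $|s|\le2t$. This region contains the disc with centre and radius $3\tau/2$. By Cauchy's estimates, the Taylor polynomial at $3\tau/2$ has the required accuracy. ∎

We use a geometric mesh in time, as in $hp$ time stepping [20]. Let $\mathcal T_m$ be the space of continuous functions on $[0,t]$ that are constant on $[0,2^{-m}t]$ and polynomial of degree at most $m$ on each interval $[2^{-j}t,2^{1-j}t]$, $1\le j\le m$. Let
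$$Z(n)=\prod_a\prod_{j=1}^{D+d}(\langle n\rangle_a+j).$$
For $u\in\mathcal T_m\otimes V_m$, define
$$\Phi(u)=\big\|Z\cdot(u(0)-\tilde p_0)\big\|_{\rho^2}^2+\int_0^t\big\|Z\cdot(\partial_su-Au)(s)\big\|_{\rho^2}^2\,ds .\tag{4.2}$$
The factor $Z$ serves only to clear denominators.

**Proposition 4.4.**

1. *A minimiser of $\Phi$ can be computed exactly in $C(B+\ell+m)^{O(d)}$ bit operations.*
2. *Every $u\in\mathcal T_m\otimes V_m$ satisfies $|u(t,n)-\tilde p_t(n)|\le N^C\Phi(u)^{1/2}$ for all $|n|\le N$.*

*Proof.* (1) For $h\in\Lambda_{D\mathbf 1}$,
$$p_{\mathrm{Dir}(h+\mathbf 1)}(n)=\prod_i\binom{n_i+h_i}{h_i}\Big/\prod_a\binom{\langle n\rangle_a+D+|I_a|-1}{D+|I_a|-1}.$$
Hence $Z\tilde p_0$ is a polynomial with rational coefficients. In (3.1), the factors $k_a-1$ and $k_a$ in the denominators cancel against the rates. The remaining denominators divide $Z$, because $D\ge q$.

Split the sums in (4.2) according to the support of $n$. If $v$ is a basis function (3.2), then on each part $Zv$ and $ZAv$ are rational polynomials of degree at most $C(m+D)$ times $\prod_i(1-2^{-l_i})^{n_i}$.

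So $\Phi$ is a nonnegative quadratic function of $(m^2+1)(mL)^{|I|}$ unknowns. Its coefficients are built from integrals of rational polynomials in $s$ and from $C(m+D)^{O(d)}$ products of series
$$\sum_{n\ge1}n^j\sigma^n=\Big(\sigma\frac{d}{d\sigma}\Big)^j\frac\sigma{1-\sigma}.$$
Here $j\le C(m+D)$, and $\sigma\in(0,1)$ is rational with $O(L)$ bits. The coefficients can therefore be computed exactly within the stated time. The normal equations are consistent, and a rational linear system can be solved in time polynomial in its size.

(2) By the Cauchy–Schwarz inequality, $\|v\|_k\le|\Lambda_k|^{1/2}\rho^{-2|k|}\|v\|_{\rho^2}$. If $|K(0)|\le N$ and $s\le t$, then $|K(s)|\le N+rqJ(t)$, so
$$\|v\|_{K(s)}\le N^Ce^{CJ(t)}\|v\|_{\rho^2}.$$
Lemma 3.1 gives $|(T_sv)(n)|\le N^C\|v\|_{\rho^2}$ for $|n|\le N$. Apply Lemma 3.2 to $u-\tilde p$, and use $Z\ge1$. ∎

## 5. Proofs of the main results

The plan is as follows.

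- Section 5.1 deduces the sampling formula, Theorem 2.3, from Proposition 3.5.
- Section 5.2 proves the lower bound (2.2).
- Section 5.3 shows that the minimum of $\Phi$ is small and completes the proof of Theorem 2.2.
- Section 5.4 proves Corollary 2.4.

Numbered constants are chosen sufficiently large, in the order of their indices.

### 5.1 The sampling formula

Let $\ell=\lceil\log_2(N/\delta)\rceil$. Apply Proposition 3.5 to $\nu$ at time $t$, with
$$N'=\lceil e^{C_1\ell}\rceil,\qquad M=\lceil C_2\ell\rceil,\qquad m=\lceil C_3\ell^2\rceil,\qquad\mathcal E=\{J(t)\le M,\ |K(t)|\le M\}.$$
Lemma 3.1 gives $\mathbb P(\mathcal E^c)\le(N')^Ce^{-M}$, and Proposition 3.3(3) allows $\Xi=M!$. It follows that $\|(1-\Pi)p_\omega\|_\rho\le\delta/16$. Since $\rho^{|n|}\ge1/16$ for $|n|\le N$, the function $\Pi p_\omega$ is the formula claimed in Theorem 2.3. ∎

### 5.2 The lower bound

Write $p_s=p_{\nu\mathsf P_s}$. Suppose that $p_t(n)>0$, and let $S=\operatorname{supp}n$ and $k=\langle n\rangle$. The functions $\beta_n$ and $\beta_{\mathbf 1_S}$ have the same zeros, so $p_t(\mathbf 1_S)>0$.

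By Lemma 3.2, $p_s(\mathbf 1_S)$ is a sum of nonnegative terms indexed by the finite jump sequences of $K$. Each possible sequence has positive probability on every interval $[0,s]$ with $s>0$. Hence $p_{t/2}(\mathbf 1_S)>0$.

Now use $p_t=T_{t/2}p_{t/2}$, and keep only the event
$$\mathcal E=\{J(t/2)=0,\ K(t/2)=\langle\mathbf 1_S\rangle\}.$$
On $\mathcal E$, the operator $W_{t/2}$ consists of Pólya steps. A Pólya urn started from $\mathbf 1_S$ is uniformly distributed on the configurations with support $S$ at each level. Therefore
$$p_t(n)\ge\mathbb P_k(\mathcal E)\,|n|^{-d}\,p_{t/2}(\mathbf 1_S).$$

The demes evolve independently until the first replacement, so $\mathbb P_k(\mathcal E)$ is a product over demes. In a deme with $k_a\ge1$, the required coalescences precede every replacement with probability at least
$$\prod_{j=2}^{k_a}\frac{j-1}{j-1+2\kappa/\gamma_a}\ge c\,k_a^{-C}.$$
Given this, their total duration is stochastically dominated by a sum of independent exponential variables with rates $\gamma_a\binom j2$, $j\ge2$. That sum is less than $t/2$ with probability at least $c$. The remaining lineages, at most $d$ in number, then make no jump for a time $t/2$ with probability at least $c$.

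Thus $p_t(n)\ge c|n|^{-C}p_{t/2}(\mathbf 1_S)$. There are finitely many sets $S$, so (2.2) follows. ∎

### 5.3 The algorithm

Let $N=2^L$ be the smallest power of two that is at least $\max\{4,|n|\}$. Set
$$\ell=L+\lceil\log_2(4/\delta)\rceil .$$
The algorithm computes $\tilde\nu$ by Lemma 4.2, minimises $\Phi$ with $m$ a large multiple of $\ell^4$, and evaluates the minimiser at $(t,n)$. To prove that it is correct, we exhibit one function with small $\Phi$.

Let $\ell'\ge\ell^2$ be an integer, to be chosen at the end. The constants below do not depend on $\ell'$. We have $N\le e^{\ell'}$ and $\|\tilde\nu\|\le\sum_h|g_h|\le e^{C\ell'}$. Since $\partial_s\tilde p=A\tilde p$,
$$|\partial_s^j\tilde p_s(n)|\le e^{C\ell'}(1+|n|)^{2j},\qquad0\le j\le3 .\tag{5.1}$$

*Approximation in the counts.* Let $\eta=e^{-C_0\ell'}$. For $s\le t$, apply Proposition 3.5 to $\tilde\nu$, with
$$N'=\lceil e^{C_1\ell'}\rceil,\qquad M=\lceil C_2\ell'\rceil,\qquad\mathcal E=\{J(s)\le M\}.$$
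Proposition 3.3(4) allows $\Xi=e^{C\ell'}(N'+M+D)^{CD}$. Together with Lemma 3.1, this shows that
$$\sup_{s\le t}\|(1-\Pi)\tilde p_s\|_\rho\le\eta\qquad\text{whenever }m\ge C_3\ell'^2 .$$
By (5.1), the map $s\mapsto(1-\Pi)\tilde p_s$ is twice differentiable in $\|\cdot\|_\rho$, with second derivative bounded by $e^{C\ell'}$. Taylor's formula with step $\sqrt\eta\le t/2$ then gives
$$\sup_{s\le t}\|(1-\Pi)\partial_s\tilde p_s\|_\rho\le e^{C\ell'}\sqrt\eta\le e^{-\ell'}.\tag{5.2}$$

*Approximation in time.* The derivative $\partial_s\tilde p_s(n)$ is a combination of boundedly many values $\tilde p_s(n')$, with coefficients at most $C(1+|n|)^2$. For $|n|\le C_4N\ell'$, apply Lemma 4.3 to these values with $M=\lceil C_5\ell'\rceil$ and $m\ge C_6\ell'^2$. We obtain a function $v(\cdot,n)$ that is a polynomial of degree less than $m$ on each interval $[2^{-j}t,2^{1-j}t]$, $1\le j\le m$, and is within $\eta$ of $\partial_s\tilde p_s(n)$ there.

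Set $v(s,n)=0$ if $s<2^{-m}t$ or $|n|>C_4N\ell'$. These two ranges are controlled by (5.1) and by $\rho^{C_4N\ell'}\le e^{-2C_4\ell'}$. Hence
$$\int_0^t\|v(s)-\partial_s\tilde p_s\|_\rho^2\,ds\le e^{-2\ell'}.\tag{5.3}$$

*The competitor.* Let
$$u(s)=\Pi\tilde p_0+\int_0^s\Pi v(s')\,ds' .$$
This function belongs to $\mathcal T_m\otimes V_m$. The error $\chi=u-\tilde p$ satisfies
$$\partial_s\chi=\Pi(v-\partial_s\tilde p)-(1-\Pi)\partial_s\tilde p,\qquad\|\chi(0)\|_\rho\le\eta .$$
By (5.2) and (5.3),
$$\sup_{s\le t}\|\chi(s)\|_\rho^2+\int_0^t\|\partial_s\chi\|_\rho^2\,ds\le Ce^{-2\ell'}.$$
We have $\partial_su-Au=\partial_s\chi-A\chi$, and $\rho^{|n|}Z(n)(1+|n|)^2\le(ND)^{CD}$ for all $n$. The bounds on the entries and the range of $A$ therefore give
$$\Phi(u)\le(ND)^{CD}e^{-2\ell'}\le e^{C\ell^2-2\ell'}.$$

*Conclusion.* Choose $\ell'$ to be a large multiple of $\ell^2$, so that $m\le C\ell^4$ suffices. By Proposition 4.4(2), any minimiser $u^*$ satisfies $|u^*(t,n)-\tilde p_t(n)|\le2^{-\ell}$. By Lemma 4.2, it is then within $2^{1-\ell}\le\delta/2$ of $p_\omega(n)$.

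Proposition 4.4(1) computes $u^*$ in $C(B+\ell)^{O(d)}$ bit operations, which also bounds the bit length of its coefficients. The powers $(1-2^{-l_i})^{n_i}$ are obtained by repeated squaring, with rounding to $C(B+\ell)^{O(d)}$ bits. This evaluates $u^*(t,n)$ to within $\delta/2$ at the same order of cost, and proves the first assertion of Theorem 2.2.

For relative error in a fixed model, we may assume $c_\omega\le1$. Take $\delta=\frac14\varepsilon c_\omega|n|^{-C}$, with the constants of (2.2), and return $0$ if the estimate is below $\frac12c_\omega|n|^{-C}$. ∎

### 5.4 Exact simulation of the jump chain

In the setting of Corollary 2.4 the stationary law is unique and has a density [21], so $p(n)>0$ for all $n$. Let $k=|n|\ge2$. From $n$, the conditional jump chain moves to $n-e_i$ (when $n_i\ge2$) or to $n-e_i+e_j$ (when $n_i\ge1$) with respective probabilities
$$\frac{n_i-1}{k-1+\theta}\,\frac{p(n-e_i)}{p(n)},\qquad\frac{\theta P_{ji}(n_j+1-\delta_{ij})}{k(k-1+\theta)}\,\frac{p(n-e_i+e_j)}{p(n)};$$
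see [24, 7]. By Theorem 2.2, they can be computed to within $2^{-b}$ in time $C(b+\log k)^{O(d)}$.

To make one exact step, we use the standard method of refining bounds [3]. For $b=1,2,\dots$, reveal $b$ bits of a uniform variable and compare it with the cumulative probabilities computed to within $2^{-b}$. The move is still undecided after stage $b$ with probability at most $C2^{-b}$. Given the past, each step therefore has expected cost at most $C(\log|n|)^{O(d)}$.

The chain makes $|n|-1$ coalescences and a random number $Y$ of mutations. Without conditioning on the types, $Y$ is a sum of independent geometric variables $Y_k$, $2\le k\le|n|$, with $\mathbb P(Y_k\ge j)=(\theta/(k-1+\theta))^j$. Hence $\mathbb Ee^{\lambda Y}\le|n|^C$ for a small fixed $\lambda>0$. Jensen's inequality and (2.2) give
$$\mathbb E[Y\mid n]\le\lambda^{-1}\log\big(\mathbb Ee^{\lambda Y}/p(n)\big)\le C\log|n| .$$
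Summing the expected costs of the steps proves the corollary. ∎

## Appendix

### A.1 Number of lineages and replacements

We prove Lemma 3.1. The process does not explode, since the intensity of $J$ is at most $\kappa(|K(0)|+rqJ)$. Write $z=|k|$. The total coalescence rate $\Gamma(k)$ is at least $cz^2$ when $z\ge2r$. Replacements occur at rate $\kappa z$ and increase $z$ by $rq-1$.

Let $V(z)=(1+z)^\alpha$. As $z\to\infty$,
$$\frac{\Gamma(k)\,[V(z-1)-V(z)]+\kappa z\,[e^\lambda V(z+rq-1)-V(z)]}{V(z)}\le z\big(\kappa e^\lambda-c\alpha+o(1)\big).$$
For large $\alpha$, the left side is thus bounded above by a constant $C$. Then $e^{\lambda J(s)-Cs}V(|K(s)|)$ is a nonnegative supermartingale, which gives the first bound.

The generator of $K$ applied to $e^z$ is at most $C-cz^2e^z$. Let $\psi(s)=\mathbb E_ke^{|K(s)|}$. The first bound justifies Dynkin's formula, and $v\mapsto v\log^2v$ is convex on $[1,\infty)$. So Jensen's inequality gives $\psi'\le C-c\,\psi\log^2\psi$. Hence $y=\log\psi$ satisfies $y'\le-cy^2$ whenever it exceeds some constant $y_0$. It follows that
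$$y(s)\le\max\big\{y_0,\min\{|k|,C/s\}\big\},$$
which is the second bound. ∎

### A.2 Small samples

We prove Proposition 4.1 for the law at every stage of the model, by induction over the steps. In each case, $A$, $\mathsf P_s$ and $K$ refer to the diffusion of the step under consideration. Let $A_{D'}$ be the restriction of $A$ to $\{|n|\le D'\}$. Then
$$e^{sA_{D'}}p=\mathbb E\Big[W_sp;\ \sup_{v\le s}|K(v)|\le D'\Big].\tag{A.1}$$

*Point masses and polynomial maps.* A rational point mass is treated exactly. If $\Psi$ is a polynomial map and $|n|\le D$, then $\beta_n\circ\Psi$ has degree at most $CD$, and its coefficients have absolute sum at most $e^{CD}$. It suffices to apply the induction hypothesis with $CD$ in place of $D$.

*Epochs.* Let $s$ be the duration and let $D'$ be a large multiple of $D$. By Lemmas 3.1 and 3.2, replacing $T_s$ by (A.1) causes an error at most $D^Ce^{-(D'-D)/(rq)}$. Input values accurate to $2^{-D'}$ cause a further error at most $(1+D')^d2^{-D'}$. The matrix $A_{D'}$ has at most $(1+D')^d$ rows and norm at most $CD'^2$. So $CD'^2$ terms of the exponential series, in rational arithmetic, suffice.

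*The stationary law $\pi=\pi_\omega$.* We first show that
$$\mathcal C=\{\mathsf P_1^\omega f:\ f\in C(\Delta),\ \|f\|_\infty\le1,\ \omega\in\Omega\}$$
is relatively compact in $C(\Delta)$. By Bernstein approximation, it is enough to consider $f=\sum_{n\in\Lambda_k}f_n\beta_n$ with $|f_n|\le1$. Lemma 3.2 gives
$$\mathsf P_1f(x)=\sum_nf_n\,\mathbb E_k\big[(W_1p_{\delta_x})(n)\big].$$
Restricting the expectation to $\{|K(1)|\le j\}$ yields a polynomial of degree at most $j$ that is bounded by one on $\Delta$. By Lemma 3.1, the error is at most $Ce^{-j}$, uniformly in $k$ and $\omega$. So $\mathcal C$ is totally bounded.

Next, there is $t_*>0$ such that $\bar{\mathsf P}=t_*^{-1}\int_1^{t_*+1}\mathsf P_s\,ds$ satisfies
$$\|\bar{\mathsf P}f-\pi(f)\|_\infty\le\tfrac12\|f\|_\infty\qquad\text{for all }f\in C(\Delta),\ \omega\in\Omega .\tag{A.2}$$
Otherwise there are $t_j\to\infty$, $\omega_j\to\omega$, $x_j\in\Delta$ and a uniformly convergent sequence $f_j\in\mathcal C$ such that
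$$|\mu_j(f_j)-\pi_{\omega_j}(f_j)|>\tfrac12,\qquad\text{where }\mu_j=t_j^{-1}\int_0^{t_j}\delta_{x_j}\mathsf P_s^{\omega_j}\,ds .$$
Every weak limit point of $(\mu_j)$ or of $(\pi_{\omega_j})$ annihilates all $\mathcal L^\omega\beta_n$. By Lemma 3.2, such a limit is stationary, so it equals $\pi_\omega$. This is a contradiction.

By (A.2) and a Neumann series, $\beta_n-\pi(\beta_n)=(1-\bar{\mathsf P})f$ for some $f$ with $\|f\|_\infty\le2$. The operator $\mathsf G_\lambda=\lambda\int_0^\infty e^{-\lambda s}\mathsf P_s\,ds$ satisfies $\|\mathsf G_\lambda(1-\mathsf P_v)\|\le2\lambda v$. Hence, for a fixed vertex $x$ of $\Delta$,
$$|\mathsf G_\lambda\beta_n(x)-p_\pi(n)|\le C\lambda .$$

Finally, let $|n|\le D$. By (A.1), $\mathsf G_\lambda\beta_n(x)$ differs from $\big(\lambda(\lambda-A_{D'})^{-1}p_{\delta_x}\big)(n)$ by at most the probability that $|K|$ exceeds $D'$ before an independent exponential time of rate $\lambda$. By Lemma 3.1, this probability is at most
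$$\kappa D'\int_0^\infty e^{-\lambda s}\,\mathbb P\big(|K(s)|>D'-rq\big)\,ds\le C\lambda^{-1}D'e^{D-D'}.$$
Take $\lambda$ to be a small rational multiple of $2^{-D}$, and $D'$ a large multiple of $D$. A single rational linear system with at most $(1+D')^d$ unknowns then gives all the required values. ∎
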